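\documentclass[a4paper,10pt]{amsart}
\usepackage{mathtools,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Picard group of moduli of polarized K3 surfaces]
{A short computation of the integral Picard group\\
of moduli of polarized K3 surfaces}
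\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Lorenzo, Fringuelli and Vistoli
that the moduli stack of polarized K3 surfaces with rational double points
has a free, finitely generated Picard group. We show that the stack is
simply connected, using the Torelli theorem and an elementary induction on
lattices. Their results on the coarse space, the period stack and the stack
of quasi-polarized surfaces follow as well.
\end{abstract}

\maketitle

\section*{Introduction}

Since Mumford's work on elliptic curves \cite{Mum}, line bundles on a moduli
stack have been studied through its topology. For the space $M_d$ of
primitively polarized complex K3 surfaces of degree $d$ with at most rational
double points, the rank $\rho(d)$ of $\pic(M_d)\otimes\QQ$ is known from
Bruinier's formula \cite{Bru} and the solution of the Noether--Lefschetz
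conjecture \cite{BLMM}. The integral Picard groups of $M_d$ and of the moduli
stack $\cM_d$ were found by Di Lorenzo, Fringuelli and Vistoli \cite{DFV}.
This note gives a simpler proof of their result.

\begin{maintheorem}[Theorem~\ref{thm:main}]
For every even $d>0$ we have
\[ \pic(\cM_d)\simeq\ZZ^{\rho(d)},\qquad \pic(M_d)\simeq\ZZ^{\rho(d)}. \]
\end{maintheorem}

The proof in \cite{DFV} constructs a morphism to $\cM_d$ from the period stack
$\cP_d=[\Gamma_d\backslash D_d]$, shows that it is injective on Picard groups,
computes the torsion of $\pic(\cP_d)$, and checks that this torsion does not
descend. Finite generation is then treated by equivariant methods. The
torsion is computed from the abelianization of $\Gamma_d$, which Gritsenko,
Hulek and Sankaran \cite[Theorem 1.7]{GHS09} obtain from a theorem of Kneser,
strong approximation and the congruence subgroup property. Huang, Li, M\"uller
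and Ye \cite{HLMY} have since simplified the argument for torsion-freeness and
extended it to other orthogonal modular varieties. For K3 surfaces that
statement concerns $\pic(M_d)$, which is only a subgroup of finite index of
$\pic(\cM_d)$.

We deduce torsion-freeness and finite generation, for both the stack and the
space, from a single fact.

\begin{maintheorem}[Proposition~\ref{prop:pi1}]
The stack $\cM_d$ is simply connected.
\end{maintheorem}

The reason is that $\pi_1(\cM_d)$ is a quotient of $\Gamma_d$ in which the
reflections in $(-2)$-vectors become trivial, and these reflections generate
$\Gamma_d$. We prove both assertions directly. The morphism $\cP_d\to\cM_d$
and the abelianization theorem are not needed, and the only arithmetic in the
proof is the Euclidean algorithm.

Several of the ideas have earlier sources. Detecting torsion by coverings,
testing it on reflections, and passing to a smooth compactification all occur
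in \cite{DFV}. Our Lemma~\ref{lem:node} is the case of one node in the local
description of $\cM_d$ by Weyl groups; see \cite{BW} and
\cite[Theorem 5.4]{AE}. That reflections generate $\Gamma_d$ is known, by
Kneser's theorem \cite[Satz 4]{Kne} and \cite[Corollary 1.2]{GHS09}; see also
\cite{Wal,Ebe}. Simple connectivity could therefore also be extracted from
\cite{AE} and \cite{Kne}, and for compactifications of the coarse space it is
proved in \cite{GHS09}. Our lattice argument uses Eichler's transvections as
in \cite[Section 3]{GHS09}, but replaces the appeal to Kneser's theorem by an
induction on the rank, which we have not found in the literature.

\subsection*{Structure of the paper}
Section~\ref{sec:moduli} lists the standard facts that we use and examines
$\cM_d$ near a nodal surface. The two theorems above are proved in
Section~\ref{sec:main}. Section~\ref{sec:others}, which is not needed for
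them, recovers the results of \cite{DFV} on $\cP_d$ and on the stack $\cK_d$
of quasi-polarized K3 surfaces.

\subsection*{Assumptions}
The ground field is $\CC$. Picard groups are algebraic, and cohomology is
singular cohomology with integer coefficients. The fundamental group of a
Deligne--Mumford stack is that of the associated analytic stack. As for
manifolds, the inclusion of a dense Zariski open substack in a smooth
connected stack is surjective on $\pi_1$, and bijective on $\pi_1$ if the
complement has codimension at least $2$.

\section{Moduli and periods of polarized K3 surfaces}\label{sec:moduli}

\subsection{}\label{ss:stack}
The stack $\cM_d$ classifies flat proper families of K3 surfaces with at most
rational double points, with a section of the relative Picard functor that is
ample, primitive and of degree $d$ on each geometric fibre. It is a smooth
separated Deligne--Mumford stack of finite type, its coarse space $M_d$ is
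quasi-projective, and the smooth surfaces form a dense open substack
$\cM_d^{\sm}$ (see \cite[Chapters 5 and 6]{Huy} and \cite[Section 2]{AE}).

In particular, a point of $\cM_d$ given by a polarized surface $Y_0$ has
arbitrarily small analytic neighbourhoods $[G\backslash T]$. Here $G$ is the
finite group of polarized automorphisms of $Y_0$, and $T$ is a ball carrying
a $G$-equivariant family $Y\to T$ with central fibre $Y_0$.

\subsection{}
Let $\Lambda$ be the K3 lattice and $\ell\in\Lambda$ a primitive vector of
square $d$. Then
\[ \Lambda_d:=\ell^\perp\simeq U\oplus U'\oplus N_d,\qquad
   N_d:=E_8(-1)^{\oplus2}\oplus\langle-d\rangle, \]
where $U$ and $U'$ are hyperbolic planes. Let $D_d$ be one of the two
components of
\[ \{[\omega]\in\mathbb{P}(\Lambda_d\otimes\CC) :
   \pair{\omega}{\omega}=0,\ \pair{\omega}{\bar\omega}>0\}. \]
It is a contractible manifold of dimension $19$. Let $\Gamma_d$ be the group
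of isometries of $\Lambda_d$ that preserve $D_d$ and act trivially on
$\Lambda_d^\vee/\Lambda_d$. Its elements extend to isometries of $\Lambda$
fixing $\ell$.

A \emph{root} is a vector $\delta\in\Lambda_d$ of square $-2$. It defines the
\emph{reflection} $s_\delta(x)=x+\pair{x}{\delta}\delta$, which lies in
$\Gamma_d$, and the \emph{mirror} $D_d\cap\delta^\perp$. The mirrors form a
locally finite family of nonempty connected smooth hypersurfaces. For an open
set $B\subset D_d$, we write $B^{\sm}$ for the complement in $B$ of all the
mirrors.

\subsection{}\label{ss:torelli}
We use the local and global Torelli theorems and the surjectivity of the
period map in the following form \cite[Chapters 6, 7 and 15]{Huy}.
\begin{enumerate}[(a)]
\item The period map is an isomorphism of analytic stacks
$\cM_d^{\sm}\simeq[\Gamma_d\backslash D_d^{\sm}]$.
\item An automorphism of a smooth K3 surface that acts trivially on $H^2$ is
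the identity.
\item Each point of $D_d$ lies in a ball $B$ carrying a family $X\to B$ of
smooth marked K3 surfaces, such that $X_b$ has period $b$ and $\ell$ is nef
on $X_b$. Contracting the $(-2)$-curves orthogonal to $\ell$ gives a map
$B\to\cM_d$, which extends the map $B^{\sm}\to\cM_d^{\sm}$ coming from (a).
\end{enumerate}

\subsection{}\label{ss:node}
Fix a root $\delta$, put $s=s_\delta$, and choose a point $\omega$ that lies
on the mirror of $\delta$ and on no other. Take $X\to B$ as in (c), with $B$
an $s$-invariant ball around $\omega$. Exactly one curve $C\subset X_\omega$
is contracted, and its class is $\pm\delta$. Let $Y_0$ be the resulting nodal
surface. Choose $Y\to T$ and $G$ as in \ref{ss:stack}, with $T$ so small that
$H^2(Y)\to H^2(Y_0)$ is onto.

After shrinking $B$, the map $B\to\cM_d$ lifts to $q\colon B\to T$, and the
contraction gives a map $c\colon X\to Y$ over $q$. On each fibre,
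$c_b\colon X_b\to Y_{q(b)}$ is the minimal resolution. For $b\in B^{\sm}$,
fact (a) gives an isomorphism $\theta_b\colon X_b\to X_{sb}$ that acts on
$\Lambda$ as $s$.

\begin{lemma}\label{lem:node}
For $b\in B^{\sm}$ we have $q(sb)=q(b)$ and $c_{sb}\circ\theta_b=c_b$.
\end{lemma}

\begin{proof}
Let $a\in H^2(Y)$. Under the markings, the restrictions of $c^*a$ to the
fibres of $X$ all give the same element of $\Lambda$, which we again call
$c^*a$. Since $H^2(Y_0)=H^2(X_\omega,C)$, the exact sequence of the pair
$(X_\omega,C)$ shows that
\begin{equation}\label{eq:image}
 c^*H^2(Y)=\delta^\perp\subset\Lambda.
\end{equation}

The maps $c_b$ and $c_{sb}$ are isomorphisms, so $\theta_b$ gives an
isomorphism between two polarized fibres of $Y\to T$. As $[G\backslash T]$ is
an open substack of $\cM_d$, this isomorphism comes from some $g\in G$; that
is, $g\,q(b)=q(sb)$ and $g\circ c_b=c_{sb}\circ\theta_b$. Computing on $X_b$
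and using \eqref{eq:image}, we find
\[ c^*g^*a=s(c^*a)=c^*a\qquad\text{for all }a\in H^2(Y). \]
Read on $X_\omega$, this says that the lift of $g$ to the minimal resolution
of $Y_0$ fixes $\delta^\perp$ pointwise. The lift also preserves $C$, so it
acts trivially on $H^2(X_\omega)$. By (b) it is the identity, and so $g=1$.
\end{proof}

\section{Computation of $\pi_1(\cM_d)$ and $\pic(\cM_d)$}\label{sec:main}

\subsection{}
Recall that $\rho(d)$ denotes the rank of $\pic(M_d)\otimes\QQ$. Its
numerical value \cite{Bru,BLMM} plays no role in the proof of the following
statement.

\begin{theorem}\label{thm:main}
The groups $\pic(\cM_d)$ and $\pic(M_d)$ are both isomorphic to
$\ZZ^{\rho(d)}$.
\end{theorem}

\subsection{}
We begin with the group $\Gamma_d$. Let $N$ be any even negative definite
lattice, possibly zero, and put $L=U\oplus U'\oplus N$. Let $e,f$ and $e',f'$
be the standard isotropic bases of $U$ and $U'$. Let $\Gamma(N)$ be the group
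of isometries of $L$ that act trivially on $L^\vee/L$ and preserve the
orientation of positive definite planes, so that $\Gamma_d=\Gamma(N_d)$.

For $z\in\{e,f\}$ and $a\in U'\oplus N$, the \emph{Eichler transvection}
\[ t(z,a)\colon x\longmapsto x+\pair{x}{z}a-\pair{x}{a}z
   -\tfrac12\pair{a}{a}\pair{x}{z}z \]
lies in $\Gamma(N)$, and $t(z,a+b)=t(z,a)t(z,b)$. Let $E(N)$ be the group
generated by these transvections. The next lemma is Eichler's criterion
\cite[\S10]{Eic}, with the proof given in \cite[Proposition 3.3]{GHS09}.

\begin{lemma}\label{lem:eichler}
Let $u,v\in L^\vee$ satisfy $\pair{u}{L}=\pair{v}{L}=\ZZ$,
$\pair{u}{u}=\pair{v}{v}$ and $v-u\in L$. Then $v\in E(N)u$.
\end{lemma}

\begin{proof}
Write $xe+yf+x'e'+y'f'\in U\oplus U'$ as the matrix
$\left(\begin{smallmatrix}x'&x\\y&-y'\end{smallmatrix}\right)$. The four
transvections $t(z,a)$ with $a\in\{e',f'\}$ act as the elementary row and
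column operations, and these make any integer matrix diagonal. So we may
assume that $u$ and $v$ are orthogonal to $U$. Choose $a,b\in U'\oplus N$
with $\pair{u}{a}=\pair{v}{b}=1$, and put $w=v-u$. Equality of norms gives
$\pair{u}{w}+\frac12\pair{w}{w}=0$, and hence
\[ u\xmapsto{\ t(e,-a)\ }u+e\xmapsto{\ t(f,w)\ }v+e
   \xmapsto{\ t(e,b)\ }v. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:gen}
The group $\Gamma_d$ is generated by reflections in roots.
\end{proposition}

\begin{proof}
Let $\sigma=s_{e'-f'}$, which exchanges $e'$ and $f'$. We first show, by
induction on the rank of $N$, that $E(N)$ and $\sigma$ generate $\Gamma(N)$.
Let $g\in\Gamma(N)$; we are free to multiply it by elements of $E(N)$.

Suppose that $N=0$. By Lemma~\ref{lem:eichler} we may assume $ge=e$. Then
$gf$ is isotropic and $\pair{gf}{e}=1$, so $gf=t(e,a)f$ for some $a\in U'$.
We may thus assume that $g$ is the identity on $U$. The isometries of $U'$
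are $\pm1$ and $\pm\sigma$, and the two with a minus sign would reverse the
orientation of the plane spanned by $e+f$ and $e'+f'$. Hence $g$ is $1$ or
$\sigma$.

Suppose that $N\ne0$, and pick $v\in N^\vee$ with $\pair{v}{N}=\ZZ$. Since
$gv-v\in L$, by Lemma~\ref{lem:eichler} we may assume $gv=v$. Then $g$
preserves
\[ L':=L\cap v^\perp=U\oplus U'\oplus N',\qquad N':=N\cap v^\perp. \]
Linear forms on $L'$ extend to $L$, so each $x'\in L'^\vee$ can be written
$x+\lambda v$ with $x\in L^\vee$ and $\lambda\in\QQ$. Then
$gx'-x'=gx-x$ lies in $L\cap v^\perp=L'$. Therefore $g|_{L'}\in\Gamma(N')$,
and by induction it is a word in $\sigma$ and in transvections $t(z,a)$ with
$a\in U'\oplus N'$. The same word, read as an isometry of $L$, fixes $v$ and
so equals $g$. This completes the induction.

Now take $N=N_d$. For a root $a\in U'\oplus N_d$, direct substitution gives
$t(z,a)=s_{a+z}s_a$. Since $t(z,a)$ is additive in $a$, it remains to see that
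$U'\oplus N_d$ is spanned by roots. For every $x\in N_d$ the vector
\[ r_x:=x+e'-\bigl(1+\tfrac12\pair{x}{x}\bigr)f' \]
is a root. Fix a root $y\in E_8(-1)$. The span of $y$ and the $r_x$ contains
$e'=r_y-y$ and $f'=e'-r_0$, and hence every $x\in N_d$.
\end{proof}

\begin{proposition}\label{prop:pi1}
The stack $\cM_d$ is connected and simply connected.
\end{proposition}

\begin{proof}
By \ref{ss:torelli}(a), the dense open substack $\cM_d^{\sm}$ is connected
and there is an exact sequence
\[ 1\longrightarrow\pi_1(D_d^{\sm})\longrightarrow\pi_1(\cM_d^{\sm})
   \longrightarrow\Gamma_d\longrightarrow1. \]
As $D_d$ is simply connected, transversality shows that $\pi_1(D_d^{\sm})$ is
normally generated by small loops around the mirrors. Each of these lies in a
ball over which the map to $\cM_d$ extends, by \ref{ss:torelli}(c), so it is
contractible in $\cM_d$. The surjection $\pi_1(\cM_d^{\sm})\to\pi_1(\cM_d)$
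therefore factors through a surjection $\Gamma_d\to\pi_1(\cM_d)$.

Let $s$ be the reflection in a root. In the notation of \ref{ss:node}, its
image is represented by a path in $B^{\sm}$ from $b$ to $sb$, closed up by
means of $\theta_b$. By Lemma~\ref{lem:node}, this is the image in $\cM_d$ of
a loop in the ball $T$, so it is trivial. Proposition~\ref{prop:gen} now
gives $\pi_1(\cM_d)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a line bundle on $\cM_d$ with $A^{\otimes n}$ trivial, $n>0$. The
$n$-th roots of a trivializing section form a finite \'etale cover of
$\cM_d$. Its connected components are connected in the classical topology
too, so they have degree one by Proposition~\ref{prop:pi1}. Any of them
trivializes $A$. Thus $\pic(\cM_d)$ is torsion-free.

Let $\pi\colon\cM_d\to M_d$ be the coarse moduli map. Pullback identifies
$\pic(M_d)$ with the group of line bundles on whose fibres all stabilizers act
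trivially \cite[Theorem 10.3]{Alp}. If $m$ is a common multiple of the orders
of the stabilizers, then
\[ m\pic(\cM_d)\subset\pic(M_d)\subset\pic(\cM_d). \]
So both groups are torsion-free of rank $\rho(d)$, and it suffices to prove
that $\pic(M_d)$ is finitely generated.

The variety $M_d$ is normal, so the complement of its smooth locus $V$ has
codimension at least $2$. Hence $\pic(M_d)$ injects into $\pic(V)$, and
$\pi^{-1}(V)$ is simply connected. So is $V$, because a connected covering of
$V$ pulls back to a connected covering of $\pi^{-1}(V)$. A smooth projective
compactification $\overline V$ of $V$ is then simply connected as well. Its
irregularity vanishes, so $\pic(\overline V)$ embeds in the finitely
generated group $H^2(\overline V)$. Finally, $\pic(V)$ is a quotient of
$\pic(\overline V)$.
\end{proof}

\section{The Picard groups of the two related stacks}\label{sec:others}

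\subsection{}
Let $\cK_d$ be the stack of smooth K3 surfaces with a primitive nef class of
degree $d$, and let $\cP_d=[\Gamma_d\backslash D_d]$. Both are smooth
algebraic Deligne--Mumford stacks of finite type. We have the period map
$p\colon\cK_d\to\cP_d$, which is \'etale, and the contraction
$\varphi\colon\cK_d\to\cM_d$ (see \cite{BB}, \cite[Section 1]{Ols} and
\cite[Chapter 6]{Huy}). Both maps are bijective on isomorphism classes of
complex points, and they identify $\cM_d^{\sm}$ with an open substack of each
of the three stacks.

The number $r$ of $\Gamma_d$-orbits of roots is $2$ if $d/2\equiv1\pmod4$, and
$1$ otherwise \cite[Proposition 2.4(ii)]{GHS08}. So the complement of
$\cM_d^{\sm}$ in $\cP_d$ consists of $r$ irreducible divisors
$\cP_{d,i}^{\sing}$. By bijectivity, the complements in $\cK_d$ and $\cM_d$
consist of $r$ corresponding divisors.

The character $\det\colon\Gamma_d\to\{\pm1\}$ defines a double cover of
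$\cP_d$, which is algebraic by the Riemann existence theorem. Let $\cL_d$ be
the associated line bundle. The following statement collects the results of
\cite[Section 3]{DFV}; as there, we compare localization sequences.

\begin{theorem}
The map $p^*\colon\pic(\cP_d)\to\pic(\cK_d)$ is an isomorphism, and
$\pic(\cP_d)\simeq\ZZ^{\rho(d)}\oplus\ZZ/2$, with torsion generated by
$\cL_d$. The map $(p^*)^{-1}\varphi^*$ embeds $\pic(\cM_d)$ in $\pic(\cP_d)$,
and moreover:
\begin{enumerate}
\item if $d/2\not\equiv1\pmod4$, then
$\pic(\cP_d)=\pic(\cM_d)\oplus\langle\cL_d\rangle$;
\item if $d/2\equiv1\pmod4$, there is a non-split exact sequence
\[ 0\longrightarrow\pic(\cM_d)\oplus\langle\cL_d\rangle\longrightarrow
   \pic(\cP_d)\longrightarrow\ZZ/2\longrightarrow0, \]
in which both classes $[\cP_{d,i}^{\sing}]$ have nonzero image.
\end{enumerate}
\end{theorem}

\begin{proof}
We return to the notation of \ref{ss:node}; the ball $B$ is a local chart for
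both $\cK_d$ and $\cP_d$. By Lemma~\ref{lem:node}, $q$ factors through the
manifold $B/\langle s\rangle$. If $q(b)=q(b')$, the uniqueness of minimal
resolutions gives an isomorphism $X_b\simeq X_{b'}$ compatible with $c$. By
\eqref{eq:image} it acts on $\Lambda$ as $1$ or $s$, so $b'\in\{b,sb\}$. Thus
$B/\langle s\rangle\to T$ is injective, and hence an open embedding. It
follows that $\varphi$ is ramified of order $2$ along each of the $r$
divisors.

For each of the three stacks $\cS$ we have an exact sequence
\[ \cO^*(\cM_d^{\sm})\longrightarrow\ZZ^r\longrightarrow\pic(\cS)
   \longrightarrow\pic(\cM_d^{\sm})\longrightarrow0. \]
Both $p^*$ and $\varphi^*$ are the identity on the outer terms. On $\ZZ^r$,
the first is the identity and the second is multiplication by $2$. Hence
$p^*$ is an isomorphism, and we obtain an exact sequence
\begin{equation}\label{eq:seq}
 0\longrightarrow\pic(\cM_d)\longrightarrow\pic(\cP_d)
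 \xrightarrow{\ \kappa\ }(\ZZ/2)^r\longrightarrow0,
\end{equation}
where $\kappa$ sends the classes $[\cP_{d,i}^{\sing}]$ to the standard basis.

Choose $\omega$ over $\cP_{d,i}^{\sing}$ and consider the sign by which $s$
acts on the fibre of a line bundle at $\omega$. For $\cO(\cP_{d,j}^{\sing})$
it is $-1$ exactly when $j=i$. For a bundle $A$ coming from $\cM_d$ it is
$+1$: by Lemma~\ref{lem:node}, the action of $s$ on $q^*A$ is the one induced
by $q\circ s=q$ over $B^{\sm}$, and so over all of $B$. This sign is
therefore the $i$-th coordinate of $\kappa$. Since $\det s=-1$, we get
$\kappa(\cL_d)=(1,\dots,1)$.

By \eqref{eq:seq} and Theorem~\ref{thm:main}, $\pic(\cP_d)$ is finitely
generated of rank $\rho(d)$, and its torsion is killed by $2$. So each torsion
bundle comes from a double cover, that is, from a character
$\Gamma_d\to\{\pm1\}$. The roots $\delta$ used to generate $\Gamma_d$ in
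Proposition~\ref{prop:gen} are $y$, the $r_x$, and their translates by $e$ and
$f$. All of them satisfy $\pair{\delta}{\Lambda_d}=\ZZ$, so their reflections
are conjugate by Lemma~\ref{lem:eichler}. Thus $\det$ is the only nontrivial
character, and the torsion subgroup is $\langle\cL_d\rangle\simeq\ZZ/2$.

Statements (1) and (2) now follow from \eqref{eq:seq} and the value of
$\kappa(\cL_d)$. A splitting in (2) would give a torsion subgroup of order
$4$, so there is none.
\end{proof}

\end{document}
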